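\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}[1]{\mathcal{H}^{#1}}
\newcommand{\e}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp Hausdorff measure estimates for orthogonal projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Marstrand's theorem, Hausdorff measure, dimension function.}
\subjclass{Primary 28A78, 28A80}

\begin{document}

\begin{abstract}
We consider Marstrand's projection theorem for generalized Hausdorff measures. Given dimension functions $f$ and $g$, does $\HH{f}(A)>0$ force $\HH{g}(\pi_VA)>0$ for almost every $m$-dimensional subspace $V$ of $\R^n$? For $f(x)=x^s$, $s<1$, and $g(x)=x^s\log^q(1/x)$ in the plane, the answer was known to be yes for $q>1$ and no for $q\le s$. We close this gap, left open by Beresnevich, Falconer, Velani and Zafeiropoulos, with an integral test on the inverse functions of $f$ and $g$. The test is sufficient for every $f$. When $f(x)/x$ is non-increasing it is also necessary, and it gives the best constant in the inequality $\HH{g}(\pi_VA)\ge\Lambda\HH{f}(A)$.

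For power functions we find the critical value of $q$ for all $n$, $m$ and $s\le m$. It equals $s/m$ for $s\le1$, and beyond that point it is a piecewise linear function of $s$ with $m-1$ flat pieces. At the other end of the scale, for zero dimensional functions such as $\log^{-s}(1/x)$, almost every projection preserves the measure exactly.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the size of the orthogonal projections of a set, measured with general dimension functions. We determine how much can be lost in passing from a set to its typical projection.

We begin with the classical statement. Fix integers $1\le m<n$. Let $G(n,m)$ be the space of $m$-dimensional subspaces of $\R^n$, with its invariant probability measure $dV$, and let $\pi_V$ be the orthogonal projection onto $V$. By the theorem of Marstrand \cite{Mar} (see Kaufman \cite{Kau} for the potential theoretic proof and Mattila \cite{Mat75} for higher dimensions), every Borel set $A\subset\R^n$ satisfies
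\[
\dim_H\pi_VA=\min\{\dim_HA,\,m\}\qquad\text{for almost every }V.
\]
The corresponding statement for measures is false. For $0<s<1$ there are planar sets of positive and finite $\HH{s}$-measure all of whose projections are $\HH{s}$-null \cite{MM}. To see what survives, one needs a finer scale than the powers.

\begin{definition}
A \emph{dimension function} is an increasing homeomorphism of $[0,\infty)$. We write $\mathbb H$ for the class of these functions and, for $a>0$,
\begin{align*}
\mathbb H_a&:=\{g\in\mathbb H:\ x^{-a}g(x)\text{ is non-increasing}\},\\
\mathbb H_a^+&:=\{g\in\mathbb H_a:\ x^{-a}g(x)\to\infty\text{ as }x\to0\}.
\end{align*}
\end{definition}

For $f\in\mathbb H$, the Hausdorff measure $\HH{f}$ is
\[
\HH{f}(E)=\sup_{\delta>0}\ \inf\Big\{\sum_if(\diam E_i):\ E\subset\bigcup_iE_i,\ \diam E_i<\delta\Big\}.
\]

\begin{remark}
Only the values near zero matter, and formulas such as
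\[
g_{s,q}(x):=x^s\log^q(1/x),\qquad s,q>0,
\]
are meant for small $x$. On $\R^m$, replacing $g$ by $x^m\inf_{y\le x}y^{-m}g(y)$ changes $\HH{g}$ by at most a constant factor. So, apart from multiples of Lebesgue measure, the class $\mathbb H_m^+$ accounts for all Hausdorff measures on $\R^m$.
\end{remark}

The problem can now be stated precisely.

\begin{definition}
We write $f\to g$ if every Borel set $A\subset\R^n$ with $\HH{f}(A)>0$ satisfies $\HH{g}(\pi_VA)>0$ for almost every $V\in G(n,m)$.
\end{definition}

The case of Lebesgue measure was settled by Peres and Solomyak \cite{PS}, who answered a question of Mattila: in the plane, for $f\in\mathbb H_2$, one has $f\to x$ if and only if $\int_0^1f(x)x^{-2}\,dx<\infty$. See also the earlier example of Joyce and M\"orters \cite{JM}.

General pairs were studied in the plane by Beresnevich, Falconer, Velani and Zafeiropoulos \cite{BFVZ}. They proved that $f\to g$ if $g$ is doubling with constant less than $2$ and
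\begin{equation}\label{eq:energy}
\int_0^1f\,d(-1/g)<\infty .
\end{equation}
The appendix to their paper shows, for suitably regular $f$, that $f\to g$ fails if $g(x)\le Cf(x\log\frac1x)$. For $0<s<1$ these results say that $x^s\to g_{s,q}$ is true for $q>1$ and false for $q\le s$. The range between the two conditions is left open in \cite{BFVZ}.

Our approach comes from the work of Molter and Rela \cite{MR} on Furstenberg sets. They measure the step down from a critical dimension function by a convergent series, whose terms distribute the directions among the scales. Where the dyadic scales are wasteful, they replace them by a sparser sequence suited to the dimension function. We use both ideas for projections. The choice of series is suggested by the following picture. A piece of mass $t$ has diameter about $f^{-1}(t)$. Its projection is too heavy if it is squeezed to diameter $g^{-1}(\lambda t)$, and the chance of this is governed by the quotient of the two lengths.

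\begin{definition}
For $f,g\in\mathbb H$ and $a,\lambda>0$, let
\[
\Delta_\lambda(t):=\frac{g^{-1}(\lambda t)}{f^{-1}(t)},\qquad
\Lambda_a(f,g):=\sup\Big\{\lambda>0:\int_0^1\Delta_\lambda(t)^a\,\frac{dt}{t}<\infty\Big\},
\]
with $\sup\emptyset=0$.
\end{definition}

Our main result (Theorems \ref{thm:lower} and \ref{thm:sharp}) is that, for all $f\in\mathbb H$ and $g\in\mathbb H_m^+$,
\begin{equation}\label{eq:main}
\HH{g}(\pi_VA)\ge\Lambda_m(f,g)\,\HH{f}(A)\qquad\text{for almost every }V,
\end{equation}
and that the constant is the best possible whenever $f\in\mathbb H_1$. For such $f$ it follows that $f\to g$ if and only if $\Lambda_m(f,g)>0$. In the planar example above the threshold is therefore $q=s$. In the former gap $s<q\le1$, the exceptional directions have dimension at most $s/q$, and this is sharp too.

For sets of dimension larger than one the answer changes. We prove (Theorem \ref{thm:power}) that for $0<s\le m$ one has $x^s\to g_{s,q}$ if and only if $q>q_m(s)$, where
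\begin{equation}\label{eq:qm}
q_m(s):=\begin{cases}
\dfrac sm,&0<s\le1,\\[2ex]
\max\Big\{\dfrac1{m-d+1},\dfrac{s-d}{m-d}\Big\},&d\le s\le d+1,\quad d=1,\dots,m-1.
\end{cases}
\end{equation}
For projections onto planes this is $s/2$ on $(0,1]$, then $1/2$ on $[1,\frac32]$, and then $s-1$ on $[\frac32,2]$.

Section \ref{sec:prelim} fixes notation and contains two preliminary lemmas. We prove \eqref{eq:main} in Section \ref{sec:lower} and its sharpness in Section \ref{sec:sharp}. Section \ref{sec:power} is devoted to the exponent \eqref{eq:qm}. In Section \ref{sec:zero} we turn to zero dimensional sets, where a step down may not be needed at all.

\section{Notation and preliminary lemmas}\label{sec:prelim}

The symbol $X\lesssim Y$ means $X\le CY$, with $C$ independent of the scales involved, and $X\sim Y$ means $X\lesssim Y\lesssim X$. Balls are closed, $E^{(r)}$ is the closed $r$-neighbourhood of $E$, and $\|\mu\|$ is the total mass of $\mu$. We agree that $0\cdot\infty=0$. The tube through $x$ orthogonal to $V$ is
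\[
T_V(x,\rho):=\{y:|\pi_V(x-y)|\le\rho\}.
\]
We will use the standard estimate \cite[Chapter 3]{Mat95}
\begin{equation}\label{eq:trans}
\int\mathbf 1\{|\pi_Vz|\le\rho\}\,dV\lesssim(\rho/|z|)^m ,
\end{equation}
and the following consequence of the monotonicity of $f^{-1}$ and $g^{-1}$:
\begin{equation}\label{eq:mono}
\Delta_\lambda(u)\le\Delta_{\lambda'}(t)\qquad\text{if }t\le u\text{ and }\lambda u\le\lambda't .
\end{equation}

The first lemma is a standard form of Frostman's lemma with no loss in the constant.

\begin{lemma}\label{lem:frostman}
Let $f\in\mathbb H$, let $A\subset\R^n$ be Borel and let $0<\beta<\HH{f}(A)$. There are a compact set $K\subset A$, a finite measure $\mu$ on $K$ with $\|\mu\|>\beta$, and $\delta>0$ such that $\mu(B(x,r))\le f(2r)$ for all $x\in K$ and $r<\delta$.
\end{lemma}

\begin{proof}
By the Besicovitch--Davies theorem (see \cite{How}), $A$ contains a compact set $K_0$ with $\beta<\HH{f}(K_0)<\infty$. Let $\mu_0$ be the restriction of $\HH{f}$ to $K_0$ and take $c>1$ with $\|\mu_0\|>c\beta$. Let $E$ be the set of $x\in K_0$ such that $\mu_0(B(x,r))>cf(2r)$ for arbitrarily small $r$. If $O\supset E$ is open, Vitali's theorem for Radon measures covers $\mu_0$-almost all of $E$ by disjoint balls of this kind, contained in $O$ and as small as we like. Hence $\mu_0(E)=\HH{f}(E)\le\mu_0(O)/c$, which forces $\mu_0(E)=0$. The compact sets
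\[
K_\delta=\{x\in K_0:\mu_0(B(x,r))\le cf(2r)\text{ for all }r<\delta\}
\]
increase to $K_0\setminus E$ as $\delta\to0$. Take $K=K_\delta$ and $\mu=c^{-1}\mu_0|_K$ for small $\delta$.
\end{proof}

Next we choose the scales at which the projected measure will be tested.

\begin{definition}\label{def:scales}
Let $g\in\mathbb H_m^+$. For all large integers $i$ we fix $\rho_i>0$ with $g(\rho_i)=2^i\rho_i^m$. We also fix $C_m$ such that a subset of $\R^m$ of diameter $\rho\ge\rho'$ can be covered by at most $C_m(\rho/\rho')^m$ sets of diameter $\rho'$, and $L\ge1$ with $L^m\ge2C_m$.
\end{definition}

The sequence $\rho_i$ decreases, and $g(\rho_{i+1})\le g(\rho_i)$ gives $\rho_{i+1}\le2^{-1/m}\rho_i$. It can be much sparser than a geometric sequence. For instance, it is hyperdyadic when $g(x)=x^m\log^q(1/x)$. The next lemma says that the other scales can be ignored.

\begin{lemma}\label{lem:test}
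Let $g\in\mathbb H_m^+$, $V\in G(n,m)$, and let $\mu$ be a finite measure on a compact set $K$. If
\[
\limsup_{i\to\infty}\frac{\mu(T_V(x,L\rho_i))}{g(\rho_i)}\le\frac1\lambda\qquad\text{for $\mu$-almost every }x,
\]
then $\HH{g}(\pi_VK)\ge\lambda\|\mu\|$.
\end{lemma}

\begin{proof}
Fix $\lambda_0<\lambda$. Let $K_j$ be the set of $x\in K$ for which the quotient is at most $1/\lambda_0$ for all $i\ge j$, and let $\nu$ be the image of $\mu|_{K_j}$ under $\pi_V$. For $i\ge j$, a set of diameter at most $L\rho_i$ has $\nu$-measure at most $g(\rho_i)/\lambda_0$. In particular $\nu$ has no atoms.

Let $U\subset V$ have diameter $\rho\in[\rho_i,\rho_{i-1})$, with $i>j$. If $\rho\le L\rho_i$, then $\nu(U)\le g(\rho)/\lambda_0$. Otherwise, since $g(\rho)\ge2^{i-1}\rho^m$,
\[
\nu(U)\le C_m\Big(\frac{\rho}{L\rho_i}\Big)^m\frac{g(\rho_i)}{\lambda_0}
=\frac{C_m}{L^m}\,\frac{2^i\rho^m}{\lambda_0}\le\frac{g(\rho)}{\lambda_0}.
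\]
Summing over a covering gives $\HH{g}(\pi_VK)\ge\lambda_0\mu(K_j)$. Now let $j\to\infty$ and $\lambda_0\to\lambda$.
\end{proof}

\section{The $f\to g$ bound}\label{sec:lower}

This section contains the proof of \eqref{eq:main}. The same argument applies to other measures on $G(n,m)$, and we include them in the statement.

\begin{theorem}\label{thm:lower}
Let $f\in\mathbb H$ and let $A\subset\R^n$ be a Borel set.
\begin{enumerate}
\item[(a)] If $g\in\mathbb H_m^+$, then $\HH{g}(\pi_VA)\ge\Lambda_m(f,g)\HH{f}(A)$ for almost every $V$.
\item[(b)] Let $0<b<a\le m$ and $g\in\mathbb H_b$. Let $\gamma$ be a finite Borel measure on $G(n,m)$ such that
\begin{equation}\label{eq:gamma}
\gamma\{V:|\pi_Vz|\le\rho\}\lesssim(\rho/|z|)^a\qquad(z\ne0,\ \rho>0).
\end{equation}
Then $\HH{g}(\pi_VA)\ge\Lambda_a(f,g)\HH{f}(A)$ for $\gamma$-almost every $V$.
\end{enumerate}
\end{theorem}

The main tool is Kaufman's first moment estimate for the mass of a tube, which in truncated form also underlies the work of Falconer and Howroyd \cite{FH}. We apply it only to the part of the tube outside a ball whose whole mass we can afford.

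\begin{proof}
In case (a) put $a=m$ and $d\gamma=dV$, so that \eqref{eq:gamma} holds by \eqref{eq:trans}. In both cases $g\in\mathbb H_m^+$, and the scales of Definition \ref{def:scales} satisfy
\begin{equation}\label{eq:geom}
\sum_{i:\,\rho_i\le\sigma}\frac{\rho_i^a}{g(\rho_i)}\lesssim\frac{\sigma^a}{g(\sigma)}\qquad(\sigma>0).
\end{equation}
Indeed, in case (a) the terms are the numbers $2^{-i}$, and each is at most $\sigma^m/g(\sigma)$. In case (b) each term is at most $\rho_i^{a-b}\sigma^b/g(\sigma)$, and the $\rho_i$ decay at least geometrically.

We may assume that $\Lambda_a(f,g)$ and $\HH{f}(A)$ are positive. Take $0<\lambda<\lambda'<\Lambda_a(f,g)$ and $0<\beta<\HH{f}(A)$, and let $K$ and $\mu$ be given by Lemma \ref{lem:frostman}. Define $R_i$ by $f(2R_i)=g(\rho_i)/\lambda$, and put
\[
F_i(x,V):=\mu\big(T_V(x,L\rho_i)\setminus B(x,R_i)\big).
\]
For $x\in K$ and large $i$ we then have
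\begin{equation}\label{eq:split}
\mu(T_V(x,L\rho_i))\le g(\rho_i)/\lambda+F_i(x,V).
\end{equation}

Fix $x\in K$ and write $u=u(y)=f(2|x-y|)$. The condition $|x-y|>R_i$ is equivalent to $\rho_i<g^{-1}(\lambda u)$. By \eqref{eq:gamma} and \eqref{eq:geom},
\begin{align*}
\int\sum_i\frac{F_i(x,V)}{g(\rho_i)}\,d\gamma(V)
&\lesssim\int_{y\ne x}\frac1{|x-y|^a}\sum_{\rho_i<g^{-1}(\lambda u)}\frac{\rho_i^a}{g(\rho_i)}\,d\mu(y)\\
&\lesssim\int_{y\ne x}\frac{\Delta_\lambda(u)^a}{u}\,d\mu(y).
\end{align*}
Let $\theta=\lambda/\lambda'$. By \eqref{eq:mono},
\[
\frac{\Delta_\lambda(u)^a}{u}\lesssim\int_{\theta u}^u\Delta_{\lambda'}(t)^a\,\frac{dt}{t^2}.
\]
On $K$ the function $u$ is bounded by some $u_0$. Moreover $\mu\{y:u(y)\le t/\theta\}\lesssim t$ for all $t>0$, by Lemma \ref{lem:frostman} for small $t$ and by the finiteness of $\mu$ otherwise. Changing the order of integration, we obtain
\[
\int\sum_i\frac{F_i(x,V)}{g(\rho_i)}\,d\gamma(V)\lesssim\int_0^{u_0}\Delta_{\lambda'}(t)^a\,\frac{dt}t<\infty .
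\]

By Fubini's theorem, for $\gamma$-almost every $V$ we have $F_i(x,V)/g(\rho_i)\to0$ for $\mu$-almost every $x$. For these $V$, \eqref{eq:split} and Lemma \ref{lem:test} give $\HH{g}(\pi_VA)\ge\lambda\beta$. We conclude by letting $\lambda\to\Lambda_a(f,g)$ and $\beta\to\HH{f}(A)$ along sequences.
\end{proof}

For $f(x)=x^s$ and $g=g_{s,q}$ we have $\Delta_\lambda(t)\sim\log^{-q/s}(1/t)$ as $t\to0$, for each $\lambda$. Hence
\begin{equation}\label{eq:Lpower}
\Lambda_a(x^s,g_{s,q})=\infty\ \text{ if }aq>s,\qquad\Lambda_a(x^s,g_{s,q})=0\ \text{ if }aq\le s .
\end{equation}

\begin{corollary}\label{cor:power}
Let $0<s\le m$ and let $A\subset\R^n$ be Borel with $\HH{s}(A)>0$. If $q>s/m$, then $\HH{g_{s,q}}(\pi_VA)=\infty$ for almost every $V$. If $n=2$ and $s<q\le1$, the set of $V$ for which this fails has Hausdorff dimension at most $s/q$.
\end{corollary}

\begin{proof}
The first claim is part (a) of the theorem. For the second we may assume that $A$ is compact. The approximating measures of $\pi_VA$ are then upper semicontinuous in $V$, so the exceptional set is Borel. If its dimension exceeded $s/q$, Frostman's lemma would give a nonzero measure $\gamma$ on it with $\gamma(J)\le|J|^a$ for all arcs $J$, where $s\le s/q<a\le1$. This measure satisfies \eqref{eq:gamma}, contradicting part (b) with $b=s$.
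\end{proof}

\begin{remark}
After an integration by parts, \eqref{eq:energy} gives $\int_0^1dt/g(f^{-1}(t))<\infty$. For $g\in\mathbb H_1^+$ we then have $\Delta_\lambda(t)\le\lambda t/g(f^{-1}(t))$ for small $t$, so $\Lambda_1(f,g)=\infty$. Thus Theorem \ref{thm:lower} contains the sufficient condition of \cite{BFVZ}.
\end{remark}

\section{Sharpness of the $f\to g$ bound}\label{sec:sharp}

We now build sets all of whose projections are small. They are Cantor sets whose generations are aligned along a slowly turning direction. This device is due to Martin and Mattila \cite{MM}, and it is also used in \cite{JM} and \cite{BFVZ}. Here the direction moves along a Peano curve, at the speed prescribed by $\Delta_\lambda$.

Let $\Gamma:\R\to\R^n$ be $1$-periodic. We call $e$ an \emph{$a$-regular value} of $\Gamma$ if there are $v\in\R$ and $H>0$ such that $|\Gamma(v')-e|\le H|v'-v|^{1/a}$ for all $v'\in\R$. The first lemma chooses the directions.

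\begin{lemma}\label{lem:sweep}
Let $0<\theta<1$. Let $R_j,\sigma_j>0$, $j\ge0$, satisfy $R_{j+1}\le\theta R_j$, $\sigma_{j+1}\le\theta\sigma_j$ and $\sum_j(\sigma_j/R_j)^a=\infty$. There are vectors $e_j\in\Gamma(\R)$ such that, for every $a$-regular value $e$ of $\Gamma$,
\[
\liminf_{j\to\infty}\frac1{\sigma_j}\sum_{i\ge j}R_i|e_i-e|=0 .
\]
\end{lemma}

\begin{proof}
Choose $c_j$ decreasing to zero so slowly that the numbers $\tau_j=(c_j\sigma_j/R_j)^a$ have infinite sum. Put $v_j=\sum_{l<j}\tau_l$ and $e_j=\Gamma(v_j)$.

Let $e$, $v$ and $H$ be as above. We may add any integer to $v$, so there are infinitely many $j$ for which we can take $v\in[v_j,v_{j+1})$. For such $j$ and for $i\ge j$ we have $|v_i-v|\le\tau_j+\dots+\tau_i$. If $j\le l\le i$, then
\[
R_i\tau_l^{1/a}=c_l\sigma_lR_i/R_l\le c_j\theta^{i-j}\sigma_j .
\]
Therefore $R_i|e_i-e|\le H(i-j+1)^{1/a}\theta^{i-j}c_j\sigma_j$, and the sum over $i\ge j$ is $\lesssim c_j\sigma_j$.
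\end{proof}

The second lemma shows that the choice of directions has little effect on the measure of the set.

\begin{lemma}\label{lem:cantor}
Let $f\in\mathbb H_1$, $t_0>0$ and $R_j=f^{-1}(t_02^{-j})$. For any unit vectors $e_j$, the compact set
\[
A=\Big\{2\sum_{j\ge0}\omega_jR_je_j:\ \omega_j=\pm1\Big\}
\]
satisfies $t_0\le\HH{f}(A)\le8t_0$.
\end{lemma}

\begin{proof}
Since $f(2x)\le2f(x)$, we have $R_{j+1}\le R_j/2$. Fixing $\omega_0,\dots,\omega_{j-1}$ divides $A$ into $2^j$ pieces of diameter at most $8R_j$, which gives the upper bound.

Let $\mu$ be the distribution of the sum when the signs are independent and fair. Let $U$ be a closed set with $\diam U<R_j$. We claim that $\mu(U)\le2^{-j-1}$. This implies $\mu(U)\le f(\diam U)/t_0$ for all small $U$, and hence the lower bound.

Let $\Omega$ be the set of sequences $\omega$ whose sum $x(\omega)$ lies in $U$. If they all agree in the places $0,\dots,j$, the claim is clear. Otherwise let $k\le j$ be the first place in which they do not all agree, and let $z$ be their common partial sum over $i<k$. For $\omega\in\Omega$ put
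\[
D(\omega):=\omega_k\langle x(\omega)-z,e_k\rangle=2R_k+2\sum_{i>k}\omega_k\omega_iR_i\langle e_i,e_k\rangle\ge0 .
\]
Both values of $\omega_k$ occur in $\Omega$, so $D(\omega)\le\diam U<R_j$ for every $\omega\in\Omega$.

Suppose that $\omega_k\omega_l\langle e_l,e_k\rangle\ge0$ for some $l$ with $k<l\le j+1$. Then
\[
D(\omega)\ge2\Big(R_k-\sum_{i>k,\ i\ne l}R_i\Big).
\]
If $l\le j$, this is at least $2R_l\ge R_j$. If $l=j+1$, it is at least $2(R_j-R_{j+1})\ge R_j$. Either way we have a contradiction. So all these products are negative, and $\omega_k$ determines $\omega_0,\dots,\omega_{j+1}$. Hence $\mu(U)\le2\cdot2^{-j-2}$.
\end{proof}

Together the two lemmas give the converse of Theorem \ref{thm:lower}.

\begin{theorem}\label{thm:sharp}
Let $f\in\mathbb H_1$ and $g\in\mathbb H_m^+$.
\begin{enumerate}
\item[(a)] If $\lambda>\Lambda_m(f,g)$, there is a compact set $A\subset\R^n$ with $0<\HH{f}(A)<\infty$ such that $\HH{g}(\pi_VA)\le\lambda\HH{f}(A)$ for every $V\in G(n,m)$.
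\item[(b)] If $\Lambda_m(f,g)=0$, there is such a set with $\HH{g}(\pi_VA)=0$ for every $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (a), choose an integer $N$ with $2^{-1/N}\lambda>\Lambda_m(f,g)$. The integral with parameter $2^{-1/N}\lambda$ diverges, so $\sum_i\Delta_\lambda(2^{-i/N})^m=\infty$ by \eqref{eq:mono}. Restricting $i$ to a suitable residue class modulo $N$, we find $t_0>0$ such that
\begin{equation}\label{eq:diverge}
\sum_j\Delta_{\lambda_j}(t_02^{-j})^m=\infty
\end{equation}
with $\lambda_j=\lambda$. In case (b), we may take $N=1$ and $t_0=1$ for every $\lambda>0$. Hence \eqref{eq:diverge} holds for some sequence $\lambda_j$ decreasing to zero.

Put $R_j=f^{-1}(t_02^{-j})$ and $\sigma_j=g^{-1}(\lambda_jt_02^{-j})$. Since $g\in\mathbb H_m$, we have $\sigma_{j+1}\le2^{-1/m}\sigma_j$. So Lemma \ref{lem:sweep} applies with $a=m$ and $\theta=2^{-1/m}$.

There is a $\frac1m$-H\"older map of $[0,1]$ onto $[0,1]^m$ (see \cite{Mil}). Run it back and forth, and compose it with a Lipschitz map of the cube onto the unit sphere $S^m$ of $\R^{m+1}\subset\R^n$. This gives a $1$-periodic map $\Gamma$ onto $S^m$ all of whose values are $m$-regular. Let $e_j$ be given by Lemma \ref{lem:sweep}, and let $A$ be the set of Lemma \ref{lem:cantor}.

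Any $V\in G(n,m)$ is orthogonal to some $e\in S^m$, and then $|\pi_Ve_i|\le|e_i-e|$. The projection of each of the $2^j$ pieces of $A$ thus has diameter at most $4\sum_{i\ge j}R_i|e_i-e|$. For infinitely many $j$ this is at most $\sigma_j$. Therefore
\[
\HH{g}(\pi_VA)\le\lim_j2^jg(\sigma_j)=t_0\lim_j\lambda_j\le\HH{f}(A)\lim_j\lambda_j .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:test}
Let $f\in\mathbb H_1$ and $g\in\mathbb H_m^+$. Then $f\to g$ if and only if
\[
\int_0^1\Big(\frac{g^{-1}(\lambda t)}{f^{-1}(t)}\Big)^m\frac{dt}t<\infty\qquad\text{for some }\lambda>0 .
\]
\end{corollary}

A different curve shows that the bound on the exceptional set in Corollary \ref{cor:power} is attained.

\begin{corollary}
Let $0<s<q\le1$. There is a compact set $A\subset\R^2$ with $0<\HH{s}(A)<\infty$ such that $\{V:\HH{g_{s,q}}(\pi_VA)=0\}$ has Hausdorff dimension $s/q$.
\end{corollary}

\begin{proof}
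Let $a=s/q<1$, so that $\Lambda_a(x^s,g_{s,q})=0$ by \eqref{eq:Lpower}. Let $b_1(v),b_2(v),\dots$ be the binary digits of the fractional part of $v$, and put
\[
\vartheta(v)=\sum_{k\ge1}b_k(v)2^{-k/a},\qquad\Gamma=(\cos\vartheta,\sin\vartheta).
\]
Repeat the proof of Theorem \ref{thm:sharp}(b) with this $\Gamma$ and with exponent $a$ in \eqref{eq:diverge}. It gives a set $A$ whose projection is null whenever $V$ is orthogonal to an $a$-regular value of $\Gamma$.

Let $B$ be the set of $v\in[0,1)$ whose runs of equal digits have bounded length. It has Hausdorff dimension $1$. For $v\in B$ there is $\eta>0$ such that $|v'-v|<\eta2^{-k}$ forces $v$ and $v'$ to share their first $k$ digits. So $\Gamma(v)$ is $a$-regular. Since $a<1$, we also have $|\vartheta(v)-\vartheta(v')|\gtrsim|v-v'|^{1/a}$ on $[0,1)$, and hence $\dim_H\vartheta(B)\ge a$. The upper bound is Corollary \ref{cor:power}.
\end{proof}

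\section{The $x^s\to x^s\log^q(1/x)$ bound}\label{sec:power}

A set of dimension larger than one cannot be aligned with a single direction, and for $1<s<m$ the condition $q>s/m$ of Corollary \ref{cor:power} can be weakened. To do so we need higher moments of the mass of a tube.

In the two lemmas below we assume $1<s<m$ and put
\[
d=\lfloor s\rfloor,\qquad\alpha=s-d,\qquad p=1/q_m(s)>1 .
\]
By \eqref{eq:qm},
\begin{equation}\label{eq:p}
\alpha p\le m-d,\qquad p\le m-d+1 .
\end{equation}
For $0<\e\le1$, we call $\nu$ an \emph{$\e$-measure} if it is carried by the unit ball of some $\R^N$ and $\nu(B(x,t))\le t^s$ for all $x$ and all $t\ge\e$. We write $X\lessapprox Y$ for $X\le C\log^C(3/\e)\,Y$.

The first lemma bounds the mass near the line $\ell_{xy}$ through two typical points. Its $L^2$ estimate goes back to Falconer \cite{Fal}, and the interpolation with an $L^\infty$ estimate follows D\k{a}browski, Orponen and Villa \cite{DOV}.

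\begin{lemma}\label{lem:lines}
Let $\kappa>0$ and let $\nu$ be an $\e$-measure in $\R^N$, $N>d+1$. Then
\[
\iint_{x\ne y}\nu\big(\ell_{xy}^{(\e)}\big)^\kappa\,d\nu(x)\,d\nu(y)\lessapprox\big(\e^{d\kappa}+\e^{\alpha+(s-1)\kappa}\big)\|\nu\| .
\]
\end{lemma}

\begin{proof}
Give the lines $\ell=z+\R\omega$ of $\R^{d+1}$, where $\omega\in S^d$ and $z\in\omega^\perp$, the measure $d\ell=dz\,d\omega$. We first show that an $\e$-measure $\nu'$ in $\R^{d+1}$ satisfies
\begin{equation}\label{eq:xray}
\int\nu'(\ell^{(4\e)})^{\kappa+2}\,d\ell\lessapprox\e^{d(\kappa+2)}\big(1+\e^{\alpha+(\alpha-1)\kappa}\big)\|\nu'\| .
\end{equation}
Let $\psi\ge0$ be a radial Schwartz function on $\R^d$, with $\psi\ge1$ on $B(0,4)$ and $\widehat\psi$ compactly supported. Put
\[
u_t(\ell)=t^{-d}\int\psi\big((z-\pi_{\omega^\perp}y)/t\big)\,d\nu'(y),
\]
so that $\nu'(\ell^{(4\e)})\le\e^du_\e(\ell)$. For $t\ge\e$ we have $\nu'(\ell^{(t)})\lesssim t^{s-1}$, and hence $\|u_t\|_\infty\lesssim t^{\alpha-1}$. Next we use Plancherel's theorem on $\omega^\perp$, the identity
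\[
\int_{S^d}\int_{\omega^\perp}F=c\int_{\R^{d+1}}F(\xi)|\xi|^{-1}d\xi,
\]
and the bound $|\widehat\psi(t\xi)-\widehat\psi(2t\xi)|^2\lesssim t|\xi|\,\mathbf 1\{|\xi|\le C/t\}$. They give
\begin{align*}
\|u_t-u_{2t}\|_2^2&\lesssim t\int_{|\xi|\le C/t}|\widehat{\nu'}(\xi)|^2\,d\xi\\
&\lesssim t^{-d}\iint\Big(1+\frac{|x-y|}t\Big)^{-d-3}d\nu'(x)\,d\nu'(y)\lesssim t^\alpha\|\nu'\| .
\end{align*}
Thus $\|u_t-u_{2t}\|_{\kappa+2}^{\kappa+2}\lesssim t^{\alpha+(\alpha-1)\kappa}\|\nu'\|$. For $1\le t<2$ we have $\|u_t\|_{\kappa+2}^{\kappa+2}\lesssim\|u_t\|_1\lesssim\|\nu'\|$. Telescoping over the scales $t=2^i\e<2$ proves \eqref{eq:xray}.

We now pass from $\R^N$ to $\R^{d+1}$ by a generic projection. Since $s<d+1$, the estimate \eqref{eq:trans} on $G(N,d+1)$ gives $\int\nu(T_W(x,t))\,dW\lesssim t^s$ for every $x$ and every $t\ge\e$. Call $x$ \emph{good} for $W$ if $\nu(T_W(x,t))\le Mt^s$ for all $t\ge\e$. By Markov's inequality at the scales $2^i\e\le2$, we can choose $M\lessapprox1$ so that each $x$ is good with probability at least $9/10$. Let $\nu_W$ be the image under $\pi_W$ of the restriction of $\nu$ to the good points. Then $\nu_W/(2^sM)$ is an $\e$-measure in $W$.

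Fix $x\ne y$ in the unit ball and let $Y=\ell_{xy}^{(\e)}\cap B(0,1)$. With probability at least $3/5$, both $x$ and $y$ are good and the good points carry at least half of $\nu(Y)$. The set $\pi_WY$ lies within $\e$ of a line. Hence the lines $\ell\subset W$ with $\pi_WY\subset\ell^{(4\e)}$ have measure $\gtrsim\e^{2d}$. It follows that
\[
\e^{2d}\nu(Y)^\kappa\lesssim\iint\mathbf 1\big\{x,y\text{ good},\ \pi_Wx,\pi_Wy\in\ell^{(4\e)}\big\}\,\nu_W(\ell^{(4\e)})^\kappa\,d\ell\,dW .
\]
Integrating in $x$ and $y$, the right side gives at most $\iint\nu_W(\ell^{(4\e)})^{\kappa+2}\,d\ell\,dW$. The lemma follows from \eqref{eq:xray}.
\end{proof}

The next lemma is the moment estimate that we need.

\begin{lemma}\label{lem:moment}
If $\nu$ is an $\e$-measure in $\R^n$, then
\[
\int_{G(n,m)}\int\nu(T_V(x,\e))^p\,d\nu(x)\,dV\lessapprox\e^{sp}\|\nu\| .
\]
\end{lemma}

\begin{proof}
For any finite measure $\nu$ on the unit ball of $\R^N$, put
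\[
\mathcal E(\nu)=\sum_tt^{-sp}\int\nu(B(x,t))^p\,d\nu(x),
\]
where $t$ runs over the numbers $2^i\e\le4$, $i\ge0$. We will prove that
\begin{equation}\label{eq:step}
\int_{G(N,N-1)}\mathcal E(\pi_W\nu)\,dW\lessapprox\mathcal E(\nu)\qquad\text{if }m<N\le n .
\end{equation}
A random $V\in G(n,m)$ is obtained by choosing $n-m$ successive random hyperplanes. So \eqref{eq:step} gives $\int\mathcal E(\pi_V\nu)\,dV\lessapprox\mathcal E(\nu)$. For an $\e$-measure we have $\mathcal E(\nu)\lessapprox\|\nu\|$, and the term $t=\e$ yields the lemma.

Suppose first that $\nu$ is an $\e$-measure in $\R^N$, and let $\e\le\rho\le4$. The ball $B(x,\rho)$ has mass at most $\rho^s$. The rest of the mass of $T_W(x,\rho)$ lies in the $\lessapprox1$ sets
\[
Z_r=\{y\in T_W(x,\rho):r/2<|x-y|\le r\},\qquad r=2^i\rho<4,\quad i\ge1 .
\]
Put $\eta=\rho/r$. If $y\in Z_r$, then $Z_r\subset\ell_{xy}^{(3\rho)}\cap B(x,r)$. For fixed $x$ and $y$, the probability that $y\in Z_r$ is $\lesssim\eta^{N-1}\le\eta^m$. Writing $\nu(Z_r)^p=\int_{Z_r}\nu(Z_r)^{p-1}d\nu(y)$, we get
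\[
\iint\nu(Z_r)^p\,d\nu(x)\,dW\lesssim\eta^m\iint_{0<|x-y|\le r}\nu\big(\ell_{xy}^{(3\rho)}\cap B(x,r)\big)^{p-1}d\nu(x)\,d\nu(y).
\]
Cover $\R^N$ by balls of radius $r$ whose doubles have bounded overlap. Restrict $\nu$ to one of the doubles, rescale it to the unit ball and multiply it by $(2r)^{-s}$. The result is a $\frac32\eta$-measure. Applying Lemma \ref{lem:lines} with $\kappa=p-1$ and summing over the balls, we obtain
\begin{align*}
\iint\nu(Z_r)^p\,d\nu(x)\,dW&\lessapprox\eta^mr^{sp}\big(\eta^{d(p-1)}+\eta^{\alpha+(s-1)(p-1)}\big)\|\nu\|\\
&=\rho^{sp}\big(\eta^{m-d-\alpha p}+\eta^{m-d+1-p}\big)\|\nu\| .
\end{align*}
Both exponents are non-negative by \eqref{eq:p}. Summing over $r$ and then over $\rho=2^i\e$ gives
\begin{equation}\label{eq:frostcase}
\int\mathcal E(\pi_W\nu)\,dW\lessapprox\|\nu\|\qquad\text{for every $\e$-measure }\nu .
\end{equation}

Now let $\nu\ne0$ be arbitrary, and put $G(x)=\max_tt^{-s}\nu(B(x,t))$, with the same values of $t$. On the unit ball, $4^{-s}\|\nu\|\le G\le\e^{-s}\|\nu\|$. So $\nu$ is the sum of $\lessapprox1$ measures $\nu_k$, its restrictions to the sets $\{2^k\le G<2^{k+1}\}$. Each $\nu_k/(C2^k)$ is an $\e$-measure.

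The integral $\int\nu(B(x,t))^pd\nu(x)$ is comparable to $\sum_Q\nu(Q)^{p+1}$, where $Q$ runs over a grid of cubes of side $t$. H\"older's inequality therefore gives $\mathcal E(\pi_W\nu)\lessapprox\sum_k\mathcal E(\pi_W\nu_k)$. Since $\mathcal E$ is homogeneous of degree $p+1$, \eqref{eq:frostcase} implies
\[
\int\mathcal E(\pi_W\nu)\,dW\lessapprox\sum_k2^{kp}\|\nu_k\|\le\int G^p\,d\nu\le\mathcal E(\nu).
\]
This is \eqref{eq:step}.
\end{proof}

We can now identify the critical power of the logarithm in every dimension.

\begin{theorem}\label{thm:power}
Let $1\le m<n$, $0<s\le m$ and $g=g_{s,q}$.
\begin{enumerate}
\item[(a)] If $q>q_m(s)$, every Borel set $A\subset\R^n$ with $\HH{s}(A)>0$ satisfies $\HH{g}(\pi_VA)=\infty$ for almost every $V$.
\item[(b)] If $q\le q_m(s)$, there is a compact set $A$ with $0<\HH{s}(A)<\infty$ such that $\HH{g}(\pi_VA)=0$ for all $V$ in a non-empty open subset of $G(n,m)$.
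\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $s\le1$ and for $s=m$ this is Corollary \ref{cor:power}, so let $1<s<m$. By Frostman's lemma there is a nonzero measure $\mu$ on a compact subset of $A$ with $\mu(B(x,r))\le r^s$ for all $x$ and $r$. For large $j$ put $\rho=2^{-j}$ and $r=j^{2/(m-s)}\rho$. Let $N_j(x,V)$ and $F_j(x,V)$ be the masses of the parts of $T_V(x,\rho)$ inside and outside $B(x,r)$. By \eqref{eq:trans},
\[
\int F_j(x,V)\,dV\lesssim\rho^mr^{s-m}=j^{-2}\rho^s .
\]
Localize $\mu$ to balls of radius $2r$ and rescale, as in the last proof. Lemma \ref{lem:moment} with $\e=\rho/(2r)$ gives
\[
\iint N_j(x,V)^p\,d\mu(x)\,dV\lesssim(\log j)^C\rho^{sp}.
\]
Since $g(\rho)\sim j^q\rho^s$ and $qp>1$, the function
\[
\sum_j\Big[\frac{F_j(x,V)}{g(2^{-j})}+\Big(\frac{N_j(x,V)}{g(2^{-j})}\Big)^p\Big]
\]
is integrable. As $g$ is doubling, for almost every $V$ and $\mu$-almost every $x$ we have $\mu(T_V(x,L\rho))/g(\rho)\to0$ as $\rho\to0$. Lemma \ref{lem:test} now applies with every $\lambda$.

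(b) For $s\le1$ this follows from \eqref{eq:Lpower} and Theorem \ref{thm:sharp}(b). Otherwise write $s=d+\alpha$, with an integer $1\le d\le m-1$ and $0<\alpha\le1$. We work in $\R^{m+1}\subset\R^n$. Let $C_\alpha\subset[0,1]$ be a compact Ahlfors regular set of dimension $\alpha$, and let
\[
F=\{0\}^{m+1-d}\times C_\alpha\times[0,1]^{d-1}.
\]
This set is Ahlfors regular of dimension $s-1$.

If $q\le1/(m-d+1)$, put $k=m-d+1$. Otherwise $q\le\alpha/(m-d)$, and we put $k=m-d$. Let $U$ be the span of the last $m-k$ coordinate vectors of $\R^{m+1}$, and let
\[
Q=\{1\}\times[-1,1]^k\times\{0\}^{m-k},\qquad
\e_j=\big((j+2)\log(j+2)\big)^{-1/k}.
\]
Apply Lemma \ref{lem:sweep} with $a=k$, $R_j=2^{-j}$, $\sigma_j=\e_j2^{-j}$ and a periodic $\frac1k$-H\"older map onto $Q$. With the resulting vectors $e_j\in Q$, define
\[
A=\Big\{\sum_{j\ge0}\omega_j2^{-j}e_j+z:\ \omega_j\in\{0,1\},\ z\in F\Big\}.
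\]
This set is covered by $\lesssim2^{js}$ balls of radius $2^{-j}$, so $\HH{s}(A)<\infty$. Choose the $\omega_j$ and $z$ independently, the former by fair coins and the latter by the natural measure on $F$. The first coordinate of the resulting point depends only on $\omega$ and is uniform on $[0,2]$. Given $\omega$, the point lies in a ball of radius $r$ with probability $\lesssim r^{s-1}$. Hence such a ball has probability $\lesssim r^s$, and $\HH{s}(A)>0$.

Consider the subspaces $V$ that are orthogonal to a vector $e+u$ with $e\in Q$ and $u\in U$. They include a non-empty open set: on the open set where $V^\perp\cap\R^{m+1}$ is a line, this line depends continuously on $V$, and every line occurs. Fix such a $V$. For infinitely many $j$, every tail $\sum_{i\ge j}\omega_i2^{-i}e_i$ is within $\sigma_j$ of a point $te$ with $0\le t\le2^{1-j}$. Also $\pi_V(te)=-\pi_V(tu)$. So $\pi_VA$ lies within $\sigma_j$ of $2^j$ translates of $\pi_V(F+B_j)$, where $B_j=U\cap B(0,2^{1-j}|u|)$.

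If $k=m-d+1$, adding $B_j$ only enlarges the cube $[0,1]^{d-1}$. Then $F+B_j$ is covered by $\lesssim\sigma_j^{1-s}$ balls of radius $\sigma_j$, and the resulting covering of $\pi_VA$ has $g$-sum
\[
\lesssim2^j\sigma_j^{1-s}\,\sigma_j^sj^q=\e_jj^q\to0 .
\]
If $k=m-d$, then $F\subset U$ and $\dim U=d$. Now $F+B_j$ is covered by $\lesssim2^{j(s-1)}\e_j^{-d}$ such balls, and the $g$-sum is
\[
\lesssim2^{js}\e_j^{-d}\,\sigma_j^sj^q=\e_j^\alpha j^q\to0 .
\]
In both cases $\HH{g}(\pi_VA)=0$.
\end{proof}

\begin{remark}
Since $q_m(s)<s/m$ for $1<s<m$, the hypothesis $f\in\mathbb H_1$ cannot be removed from Corollary \ref{cor:test}. In that range we have only treated powers of the logarithm. We do not obtain a necessary and sufficient test for general $f\notin\mathbb H_1$.
\end{remark}

\section{Zero dimensional sets}\label{sec:zero}

Finally we ask when no step down is needed, that is, when one can take $g=f$. This never happens for the powers $x^s$ with $s\le m$. It does happen for functions that tend to zero slowly enough. In \cite{BFVZ} it is shown that the logarithmic dimension, the critical value of $s$ for the functions $\log^{-s}(1/x)$, is preserved by almost every projection. We will see that the measures themselves are preserved.

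\begin{theorem}\label{thm:zero}
Let $f\in\mathbb H_1^+$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every Borel set $A\subset\R^n$ satisfies $\HH{f}(\pi_VA)=\HH{f}(A)$ for almost every $V\in G(n,m)$.
\item[(ii)] $\displaystyle\int_0^1\Big(\frac{f^{-1}(\lambda t)}{f^{-1}(t)}\Big)^m\frac{dt}t<\infty$ for every $0<\lambda<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The integral diverges for $\lambda=1$, so (ii) says that $\Lambda_m(f,f)=1$. Projections do not increase $\HH{f}$, and hence Theorem \ref{thm:lower} shows that (ii) implies (i). If $\Lambda_m(f,f)<\lambda<1$, the set given by Theorem \ref{thm:sharp}(a) violates (i).
\end{proof}

\begin{corollary}
Let $X=\log(1/x)$.
\begin{enumerate}
\item[(a)] If $f(x)=X^{-s}$ with $s>0$, or $f(x)=\exp(-X^\beta)$ with $0<\beta<1$, then almost every projection of a Borel set preserves its $\HH{f}$-measure.
\item[(b)] If $f(x)=\exp(-\kappa X/\log X)$ with $\kappa>0$, every Borel set $A$ satisfies $\HH{f}(\pi_VA)\ge e^{-\kappa/m}\HH{f}(A)$ for almost every $V$. The constant is sharp.
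\end{enumerate}
\end{corollary}

\begin{proof}
Put $\Phi(u)=-\log f^{-1}(e^{-u})$. For $\lambda=e^{-c}$, $c>0$, the integral in (ii) equals
\[
\int_0^\infty\exp\big(-m[\Phi(u+c)-\Phi(u)]\big)\,du .
\]
In case (a) we have $\Phi'(u)/\log u\to\infty$, so it converges for every $c>0$. In case (b) we have $\Phi'(u)/\log u\to1/\kappa$, and the integrand is $u^{-mc/\kappa+o(1)}$. Thus $\Lambda_m(f,f)=e^{-\kappa/m}$, and Theorems \ref{thm:lower} and \ref{thm:sharp} apply.
\end{proof}

We end with an example showing that dimension zero alone is not enough. For $f(x)=\exp(-X/\sqrt{\log X})$ we have $\Phi'(u)/\log u\to0$, so $\Lambda_m(f,f)=0$. Theorem \ref{thm:sharp}(b) gives a compact set of Hausdorff dimension zero, with positive and finite $\HH{f}$-measure, all of whose projections are $\HH{f}$-null.

\end{document}
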